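# Dodging Triangles: Inscribed Polygons on Closed Space Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Zhou asked whether every simple closed curve in Euclidean space inscribes a polygon with any prescribed ratios of edge lengths. For triangles this is a classical theorem in the plane, but in space it was known only for curves with a sufficiently regular point. We show that the answer is no, already for triangles in $\mathbb R^3$. We also determine which ratios are inscribed in every simple closed curve in every dimension: they are exactly those whose longest edge is not unique. For all other ratios, we find the critical amount of roughness, measured by $p$-variation, that a curve needs in order to avoid them.

## 1 Introduction

An adversary hands you a loop of wire and a cardboard triangle. You may turn the triangle and rescale it as you like, and you win if all three corners touch the wire. If the wire lies flat on a table, you can always win. You can also win if the wire is smooth at even one point. But the adversary may use all three dimensions and crinkle the wire everywhere. Should you agree to play?

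More formally, a *Jordan curve* is the image of a continuous injective map $\gamma\colon S^1\to\mathbb R^d$. An *edge vector* is a tuple $\ell=(\ell_1,\dots,\ell_n)$ of $n\ge3$ positive numbers, each smaller than the sum of the others. The curve *inscribes* $\ell$ if it contains distinct points $V_1,\dots,V_n$, in this cyclic order, such that the distances $|V_1V_2|,\dots,|V_nV_1|$ are proportional to $\ell_1,\dots,\ell_n$. For $n=3$ this asks for a triangle similar to a given one.

Xu and Zhou [16, Section 4, Question 1] asked whether every Jordan curve inscribes every edge vector. In this paper we show that the adversary can win, and we identify the edge vectors for which no adversary can win in any dimension.

### 1.1 Related work

Problems of this kind go back to Toeplitz's square peg problem; see Matschke's survey [8]. Meyerson [9] and Kronheimer and Kronheimer [6] proved that every plane Jordan curve inscribes every triangle, and Nielsen [12] showed that the vertices of these triangles are dense in the curve. Kramer and Németh [5] record an earlier unpublished theorem of Straus, related to a problem of Turán, that a plane continuum omitting a triangle must be an arc. Schwartz [14] studied connected families of inscribed triangles in the plane.

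For arbitrary triangles outside the plane, the known results need some regularity. Nielsen [13, Theorem F] treats curves in $\mathbb R^3$ with a tangent line at one point. Gupta and Rubinstein-Salzedo [3] work in $\mathbb R^d$ under a condition on the angles at one point. Xu and Zhou [16] proved that a curve with a nonzero derivative at one point inscribes every edge vector. Equilateral polygons were studied by Milgram [10] and Meyerson [9], among others, and we claim no novelty for that special case.

Our approach loosely resembles the solution by Abrahamsen et al. [1] of Biro's puppy-chasing problem. They draw the critical configurations of two points on a curve in a torus, where a parity argument forces a second essential cycle besides the main diagonal. They control such cycles by recording where the normal lines meet the curve, and by examining a point on the convex hull. Extreme points also appear twice in our proofs. First, an extreme pair of points forces critical configurations to exist. Second, we record where *tangent* lines meet a curve, and we eliminate everything except the main diagonal by making every point extreme.

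Our test map is a variant of the one in [16]. The construction in Section 2 is due in essence to Assouad [2] and Kahane [4]. The one in Section 5 is in the spirit of the Koch curve and of the corrugations of Nash and Kuiper [11, 7].

### 1.2 Our results

Suppose $\ell$ has a unique largest entry $\ell_j$. Its *critical exponent* $s(\ell)$ is the unique $s>1$ such that
$$\sum_{i\ne j}\ell_i^{\,s}=\ell_j^{\,s}.$$
If the largest entry occurs more than once, we set $s(\ell)=\infty$. A curve has *finite $p$-variation* if the sums $\sum_i|\gamma(t_{i+1})-\gamma(t_i)|^p$ are bounded over all partitions of the circle.

Our main result is that some Jordan curve in $\mathbb R^3$ omits a nonempty open set of triangle shapes. The dimension is optimal by the planar theorem. It follows that the answer to Xu and Zhou's question is negative for every $n\ge3$ and every $d\ge3$.

We also prove that $\ell$ is inscribed in every Jordan curve in every $\mathbb R^d$ if and only if $s(\ell)=\infty$. When $s(\ell)$ is finite, it is the exact threshold for roughness. Every curve of finite $p$-variation inscribes $\ell$ if $p<s(\ell)$, and some such curve omits $\ell$ if $p>s(\ell)$. Our negative results hold even if the vertices may appear along the curve in any order.

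We begin in Section 2 with counterexamples in high dimensions, where there is enough room for a short proof. Section 3 gives the matching positive results. The three-dimensional example takes two steps. In Section 4 we build a scaffold on the surface of a convex body, and in Section 5 we corrugate it at all scales. We end with some open questions.

## 2 Warmup: curves in high dimensions

The following lemma is essentially known [2, 4]. We include a proof of the version we need.

**Lemma 1.** *For all $\alpha,\eta\in(0,1)$ there are an integer $d$ and a map $\Phi\colon\mathbb R^2\to\mathbb R^d$ such that for all $x,y$,*
$$(1-\eta)|x-y|^\alpha\le|\Phi(x)-\Phi(y)|\le(1+\eta)|x-y|^\alpha .$$

*Proof.* For a finite measure $\nu$ on the annulus $1\le|\xi|<2$, let
$$g_\nu(v)=\int|e^{i\langle\xi,v\rangle}-1|^2\,d\nu(\xi).$$
Let $\nu_0=c\,|\xi|^{-2-2\alpha}d\xi$. By scaling and rotation invariance, we can choose $c>0$ so that
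$$\sum_{j\in\mathbb Z}4^{-\alpha j}g_{\nu_0}(2^jv)=c\int_{\mathbb R^2}|e^{i\langle\xi,v\rangle}-1|^2\,|\xi|^{-2-2\alpha}\,d\xi=|v|^{2\alpha}.$$

Every $\nu$ with the same total mass as $\nu_0$ satisfies $g_\nu(v)\le C\min(1,|v|^2)$, where $C$ depends only on $\alpha$. Given $v\neq0$, define $j_0$ by $1\le2^{j_0}|v|<2$. Summing two geometric series gives
$$\sum_{|j-j_0|>N}2^{-\alpha j}g_\nu(2^jv)^{1/2}\le C'\bigl(2^{-\alpha N}+2^{-(1-\alpha)N}\bigr)|v|^\alpha. \tag{1}$$

Fix a large $N$. Then choose a finitely supported $\nu$, with the same mass as $\nu_0$, such that $g_\nu$ is uniformly close to $g_{\nu_0}$ on the disk $|v|\le2^{N+1}$. Let $\varphi(x)$ be the vector with coordinates $\nu(\{\xi\})^{1/2}(e^{i\langle\xi,x\rangle}-1)$, one for each $\xi$ in the support. Then $|\varphi(x)-\varphi(y)|^2=g_\nu(x-y)$.

For each residue $r$ modulo $2N+1$, put $\Phi_r(x)=\sum_{j\equiv r}2^{-\alpha j}\varphi(2^jx)$. These series converge by (1). Let $\Phi=(\Phi_r)_r$.

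For $v=x-y$, each $\Phi_r$ has exactly one term with $|j-j_0|\le N$. Hence, up to the error (1), the distance $|\Phi(x)-\Phi(y)|$ equals
$$\Bigl(\sum_{|j-j_0|\le N}4^{-\alpha j}g_\nu(2^jv)\Bigr)^{1/2}.$$
Our choices of $N$ and $\nu$ make the ratio of this quantity to $|v|^\alpha$ as close to $1$ as we wish. ∎

**Theorem 2.** *If $p>s(\ell)$, then some Jordan curve of finite $p$-variation in some $\mathbb R^d$ does not inscribe $\ell$.*

*Proof.* Let $\gamma$ be the restriction to the unit circle of the map in Lemma 1, with $\alpha=1/p$. It is injective and $(1/p)$-Hölder, so it has finite $p$-variation.

Suppose a polygon with vertices on $\gamma$ has edge lengths proportional to $\ell$, and let $\ell_j$ be the largest entry. The triangle inequality for the preimages of the vertices gives
$$\frac{\ell_j^{\,p}}{(1+\eta)^p}\le\sum_{i\ne j}\frac{\ell_i^{\,p}}{(1-\eta)^p}.$$
Because $p>s(\ell)$, this is false for small $\eta$. ∎

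The dimension in this argument grows as $\eta$ shrinks, so it says nothing about triangles in $\mathbb R^3$.

## 3 Diagrams of inscribed polygons

In this section the curve may lie in any metric space. We regard $\gamma$ as a $1$-periodic function on $\mathbb R$, and we write $D(x,y)$ for the distance between $\gamma(x)$ and $\gamma(y)$. Indices of $\ell$ are taken modulo $n$.

### 3.1 Configurations

Let $\Delta=\{g\in\mathbb R^n: g_i\ge0,\ \sum_i g_i=1\}$, with vertices $e_1,\dots,e_n$. A *configuration* is a pair $(x,g)\in\mathbb R\times\Delta$. It describes the parameters $x_1=x$ and $x_{i+1}=x_i+g_i$, so that $x_{n+1}=x_1+1$. Put
$$f_i(x,g)=D(x_i,x_{i+1})/\ell_i .$$

All the $f_i$ vanish exactly when $g$ is a vertex of $\Delta$. These *collapsed* configurations play the role of the main diagonal in [1]. We call a configuration *critical* if it is not collapsed and $f_1=\dots=f_n$. In a critical configuration every $g_i$ is positive, so it is an inscribed copy of $\ell$.

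A topological count alone cannot distinguish critical configurations from collapsed ones. We separate them using the following notion. A pair $y<z$ with $z-y<1/2$ is *$j$-taut* if every subdivision $y=y_0\le y_1\le\dots\le y_{n-1}=z$ satisfies
$$\min_{1\le i\le n-1}\frac{D(y_{i-1},y_i)}{\ell_{j+i}}\le\frac{D(y,z)}{\ell_j}.$$

**Lemma 3.** *If an interval $U$ contains a $j$-taut pair for every $j$, then $U\times\Delta$ contains a critical configuration.*

*Proof.* Let $y_j<z_j$ be a $j$-taut pair in $U$. Cut off the corners of $\Delta$ to obtain
$$\Delta'=\{g\in\Delta: g_j\le1-(z_j-y_j)\text{ for all }j\}.$$
Let $E_j$ be the facet of $\Delta'$ where the $j$th inequality is tight. These facets are pairwise disjoint.

On $E_j$, define $x(g)=z_j-(g_1+\dots+g_{j-1})$, which lies in $[y_j,z_j]$. By Tietze's theorem, extend this to a continuous function $x\colon\Delta'\to U$. For $g\in E_j$, the configuration $(x(g),g)$ has $x_j=z_j$ and $x_{j+1}=y_j+1$, and its remaining points subdivide the arc from $y_j$ to $z_j$.

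Suppose no configuration $(x(g),g)$ is critical. Then the vector with coordinates $f_i-\min_kf_k$ is nonzero and nonnegative, and it has a zero coordinate. Dividing by the sum of its coordinates gives a continuous map $H\colon\Delta'\to\partial\Delta$. This map has two properties.

- If $g_i=0$, then $f_i=0$, so $H_i(g)=0$.
- If $g\in E_j$, then tautness gives $H_i(g)=0$ for some $i\ne j$.

Extend $H$ over the missing corners by setting
$$H\bigl((1-a)g+ae_j\bigr)=(1-a)H(g)+ae_j\qquad(g\in E_j,\ 0\le a\le1).$$
By the second property, the extension still takes values in $\partial\Delta$. By the first, it maps each facet of $\Delta$ into itself, so its restriction to $\partial\Delta$ is homotopic to the identity. But such a map cannot extend to a map $\Delta\to\partial\Delta$. ∎

### 3.2 Finding taut pairs

Our first source of taut pairs is an extreme pair of points. Like the convex hull point in [1], it requires no local information about the curve.

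**Lemma 4.** *If $\ell_i\ge\ell_j$ for some $i\ne j$, then every open interval contains a $j$-taut pair.*

*Proof.* Take a closed subinterval of positive length less than $1/2$, and let $y<z$ maximize $D$ on it. Every link of a subdivision of $[y,z]$ has length at most $D(y,z)$. The link that is divided by $\ell_i$ therefore gives a ratio of at most $D(y,z)/\ell_j$. ∎

**Lemma 5.** *If $\gamma$ has finite $p$-variation and $\sum_{i\ne j}\ell_i^{\,p}>\ell_j^{\,p}$, then every open interval contains a $j$-taut pair.*

*Proof.* Let $q=\sum_{i\ne j}(\ell_i/\ell_j)^p>1$. Suppose some interval of length less than $1/2$ contains no $j$-taut pair. Then each pair $y<z$ in it has a subdivision with
$$D(y_{i-1},y_i)>(\ell_{j+i}/\ell_j)\,D(y,z)\quad\text{for all } i.$$
The points of this subdivision are distinct, and the $p$th powers of its link lengths sum to at least $qD(y,z)^p$. Subdividing every link again, for $k$ rounds in total, gives a sum of at least $q^kD(y,z)^p$. This is unbounded as $k\to\infty$. ∎

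**Theorem 6.** *Suppose that $s(\ell)=\infty$, or that $\gamma$ has finite $p$-variation for some $p<s(\ell)$. Then $\gamma$ inscribes $\ell$, and the possible positions of the vertex $V_1$ are dense in the curve.*

*Proof.* Let $U$ be any open interval. Lemma 4 supplies a $j$-taut pair in $U$ unless $\ell_j$ is the unique largest entry. In that case $p<s(\ell)$, and Lemma 5 supplies one. Now apply Lemma 3. ∎

Theorems 2 and 6 together give the classification.

**Corollary 7.** *An edge vector is inscribed in every Jordan curve in every Euclidean space if and only if its largest entry occurs at least twice. In particular, the triangles with this property are the isosceles triangles with apex angle at most $60^\circ$.*

## 4 A scaffold in three dimensions

We will omit a nearly flat triangle $PQR$ in which $QR$ is much longer than $PQ$. A short chord is nearly tangent, so we first want a curve whose tangent lines do not meet it again. Any smooth curve on a strictly convex surface has this property.

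Our corrugations also need nonvanishing torsion. By Sedykh's four-vertex theorem [15], a smooth closed convex curve cannot provide this, so we allow two singular points. This remark only motivates the construction and is not used in the proofs.

Write points of $\mathbb R^3$ as $(\zeta,z)\in\mathbb C\times\mathbb R$, and consider the spindle
$$\Sigma=\{(\zeta,z):|\zeta|+z^2\le1\}.$$
It is convex, and its boundary contains no segment. The boundary is smooth except at the two *poles* $(0,\pm1)$.

Let $\rho(t)=1-\tanh^2t$. For a constant $\omega>0$, define two *arms*
$$\beta_\pm(t)=\bigl(\pm\rho(t)e^{i\omega t},\ \tanh t\bigr),\qquad t\in\mathbb R .$$
The *scaffold* is the Jordan curve on $\partial\Sigma$ formed by the two arms and the two poles. It is symmetric under $(\zeta,z)\mapsto(\bar\zeta,-z)$. We write $\beta$ for either arm.

For a point $Q$, let $\rho(Q)$ be its distance from the $z$-axis. This function is $1$-Lipschitz, and $\rho(\beta(t))=\rho(t)$. It serves as the local unit of length.

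To work near the south pole, we move that pole to the origin and use the height $y=z+1$. Then $\Sigma=\{|\zeta|\le2y-y^2\}$. Hence $\Sigma\setminus\{0\}$ lies in the interior of the cone
$$\Lambda=\{|\zeta|\le2y\}.$$
As $t\to-\infty$, we have $y=(2+o(1))e^{2t}$ and $\rho=(2+o(1))y$ along each arm.

**Lemma 8.** *For a sufficiently large fixed $\omega$, the following hold, with constants depending only on $\omega$.*

*(a) We have $|\beta'|\ge\rho$, $\ |\beta^{(k)}|=O(\rho)$ for $1\le k\le4$, and $\det(\beta',\beta'',\beta''')\ge c\rho^3$ for some $c>0$.*

*(b) Let $Q=\beta(t)$ and $R$ be sequences of points on the scaffold with $|QR|=o(\rho(Q))$. Then eventually $R=\beta(t')$ lies on the same arm, and $t'-t\to0$.*

*(c) Let $T$ be the unit tangent at $Q=\beta(t)$, and let $A$ be the negative of the unit binormal. There are constants $\xi_0,c_0,C_0>0$ with the following property. If $R$ is on the scaffold and $\xi=|QR|/\rho(Q)$ lies in $(0,\xi_0]$, then one of the two unit vectors $f$ parallel to $QR$ satisfies*
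$$|f-T|\le C_0\xi\qquad\text{and}\qquad\langle f,A\rangle\le-c_0\xi^2 .$$

*(d) For each $\xi>0$ there is $\eta(\xi)>0$ with the following property. If $Q$ is on an arm, $R\in\Sigma$, and $|QR|\ge\xi\rho(Q)$, then the line $QR$ makes an angle of at least $\eta(\xi)$ with the tangent line at $Q$.*

*Proof.* (a) We have $z'=\rho$, and every derivative of $\rho$ is $O(\rho)$. Thus
$$\zeta^{(k)}=\pm\rho e^{i\omega t}\bigl((i\omega)^k+O(\omega^{k-1})\bigr),$$
with error constants independent of $\omega$. Expanding the determinant along its $z$-row gives $\rho^3(\omega^5+O(\omega^4))$. We fix $\omega$ so large that this is at least $\rho^3$.

(b) For $0<a\le1$, the difference $|\tanh(t\pm a)-\tanh t|$ is at least a constant times $a\rho(t)$. Comparing heights therefore shows that $R$ is not a pole and that $t'-t\to0$. The point with parameter $t'$ on the other arm is at distance $(2+o(1))\rho(t)$ from $Q$.

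(c) By (a) and (b), if $\xi_0$ is small then $R=\beta(t+a)$ with $|a|$ comparable to $\xi$. Taylor's formula gives
$$\frac{\beta(t+a)-\beta(t)}a=\beta'+\frac a2\beta''+\frac{a^2}6\beta'''+O(\rho|a|^3).$$
Let $f$ be the direction of this vector. The first inequality is immediate. The binormal component of the vector is
$$\frac{a^2\det(\beta',\beta'',\beta''')}{6\,|\beta'\times\beta''|}+O(\rho|a|^3).$$
By (a), this is at least a positive constant times $\rho a^2$, for either sign of $a$.

(d) Suppose the angle tends to zero along a sequence. By convexity we may move $R$ toward $Q$ and assume that $|QR|=\xi\rho(Q)$. If the parameters of $Q$ have a bounded subsequence, then in the limit a tangent line contains a second point of $\Sigma$. This contradicts strict convexity.

Otherwise, by symmetry, we may assume that $Q$ tends to the south pole, placed at the origin. Rotate about the axis so that $\zeta(Q)>0$, and rescale so that $y(Q)=1$. Then $Q$ tends to $(2,1)$, and the tangent direction tends to that of $(2+i\omega,1)$. So along a subsequence, $R$ tends to a point of $\Lambda$ of the form $(2+2a+i\omega a,\ 1+a)$ with $a\ne0$. But no such point lies in $\Lambda$. ∎

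Part (d) says, uniformly in scale, that the diagram of tangent lines consists of the main diagonal alone. Part (c) says that nearby chords, both forward and backward, lean to the same side of the osculating plane.

By (a), the frame $F(t)=(T,A,T\times A)\in SO(3)$ has bounded derivative, and so does $\log|\beta'(t)|$.

## 5 Corrugating the scaffold

The scaffold is smooth away from its poles, so it inscribes every triangle. We now replace it by a polygon and repeatedly replace each edge by a wave of smaller edges. Every new edge is tilted from its parent by the same angle $\varepsilon$. The directions of tilt must average to zero, but we keep them almost inside a half-plane. This prevents each round from undoing the tilt of the previous one.

### 5.1 The wave

For $0<b\le1/8$, let $\psi$ be the even $1$-periodic function that equals $1$ on $[0,\frac14-b]$, equals $-1$ on $[\frac14+b,\frac12]$, and is linear in between. Note that $\psi(s+\frac12)=-\psi(s)$.

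The mean of $\cos(\Theta\psi)$ is
$$(1-4b)\cos\Theta+4b\,\frac{\sin\Theta}{\Theta}.$$
This is strictly decreasing for $\Theta\in[\pi/2,\pi]$ and vanishes at exactly one point $\Theta$ of that interval. For this $\Theta$, put
$$\theta=\Theta\psi\qquad\text{and}\qquad\delta=-\cos\Theta>0 .$$
Then $e^{i\theta}$ has mean zero, and $\delta\to0$ as $b\to0$. We always take $\delta\le1/4$.

For an interval $W$ of length $|W|$, let $m(W)$ be the mean of $e^{i\theta}$ over $W$.

**Lemma 9.** *Every interval $W$ satisfies $|m(W)|\le\min(1,1/|W|)$ and $\operatorname{Re}m(W)\ge-\delta$. If $|W|\le1/8$, then $|m(W)|\ge1/2$ or $\operatorname{Re}m(W)\ge\delta$.*

*Proof.* The first two claims hold because full periods cancel and $\cos\theta\ge-\delta$. Now let $|W|\le1/8$. If $\theta$ has no zero in the interior of $W$, then its values on $W$ lie in an interval of length $\Theta\le2\pi/3$. Hence $|m(W)|\ge\cos(\Theta/2)\ge1/2$.

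Otherwise, let $s_0\in W$ be a zero of $\theta$. The function $a\mapsto\cos\theta(s_0+a)$ is even. On $[0,\frac14]$ it is nonincreasing with mean zero, and on $[\frac18,\frac14]$ it equals $-\delta$. Its mean on $[0,\frac18]$ is therefore $\delta$, and its mean on any shorter interval $[0,a]$ is at least $\delta$. Apply this on both sides of $s_0$. ∎

For a large even integer $M$, we discretize the wave by setting
$$\theta_j=\Theta_M\,\psi\bigl((j+\tfrac12)/M\bigr),\qquad 0\le j<M.$$
By the intermediate value theorem, we can choose $\Theta_M\to\Theta$ so that $\sum_j\cos\theta_j=0$. The sines cancel in pairs. Thus
$$\sum_je^{i\theta_j}=0,\qquad\theta_0=\theta_{M-1},\qquad\theta_{j+1}-\theta_j=O(1/M). \tag{2}$$

### 5.2 The curve

We fix our constants in the following order, starting from those of Lemma 8.

1. Let $\varepsilon=1/10$. Decrease $\xi_0$ so that $C_0\xi_0\le\varepsilon/4$.
2. Let $C_1=2\sup|\beta'|/\rho$ and $\eta_0=\eta(\xi_0/2)$. Choose $\mu\in(0,1)$ with $C_1\mu<\xi_0\eta_0$.
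3. Choose $b$ so small that $\delta<\min\{1/4,\ c_0(\mu/8)^2\}$.
4. Let $\lambda=e^{2\pi/\omega}$. Choose $\kappa>0$ such that $\kappa(1-\lambda^{-j})\notin\lambda^{\mathbb Z}$ for all $j\in\{1,2,\dots,\infty\}$, where $\lambda^{-\infty}=0$. This excludes only countably many values.

For each large even $M$, choose $K\in\kappa\lambda^{\mathbb Z}$ with $M^{3/2}\le K<\lambda M^{3/2}$, and put $\tau=\mu/K$.

From now on, limits are taken as $M\to\infty$, possibly along a subsequence. Implied constants may depend on the constants above. They do not depend on $M$, on the level of refinement, or on the position along the curve.

On each arm we define polygonal paths $\gamma_0,\gamma_1,\dots\colon\mathbb R\to\mathbb R^3$. The path $\gamma_k$ is affine on each interval $[iM^{-k},(i+1)M^{-k}]$, which we call a *level-$k$ edge*. Each such edge carries a frame $F_k=(T_k,A_k,B_k)\in SO(3)$, where $T_k$ is its direction. We treat these frames as right-continuous functions of the parameter $x$.

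The path $\gamma_0$ has vertices $\gamma_0(i)=\beta(i\tau)$. On its $i$th edge, $A_0$ is the normalized projection of $A(i\tau)$ orthogonal to $T_0$. Let $L(x)$ be the length of the level-$0$ edge containing $x$. Lemma 8(a) gives
$$F_0(x)=F(x\tau)+O(\tau),\qquad L(x)=(1+O(\tau))\,\tau\,|\beta'(x\tau)|. \tag{3}$$

To pass from level $k$ to level $k+1$, replace each edge by $M$ edges, each shorter by a factor of $M\cos\varepsilon$. The $j$th of them has the frame determined by
$$T_{k+1}=\cos\varepsilon\;T_k+\sin\varepsilon\;U_j,\qquad A_{k+1}=-\sin\varepsilon\;T_k+\cos\varepsilon\;U_j, \tag{4}$$
where $U_j=\cos\theta_j\,A_k+\sin\theta_j\,B_k$. In other words, $F_{k+1}=F_kG(\theta_j)$, where $G$ is a fixed smooth function with values in $SO(3)$. By (2), the new edges join the endpoints of the old one.

The speed of $\gamma_k$ is $v_k=L/\cos^k\varepsilon$, and $|\gamma_{k+1}-\gamma_k|\le v_kM^{-k}\tan\varepsilon$. So the paths converge uniformly to a path $\gamma$ with
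$$|\gamma(x)-\gamma_k(x)|=O\bigl(v_k(x)M^{-k}\bigr). \tag{5}$$

Let $J_M$ be the union of the two limit paths and the two poles. For $Q=\gamma(x)$, write $\hat Q=\beta(x\tau)$ for the corresponding point of the scaffold, and put $\hat Q=Q$ at the poles. By (3) and (5),
$$|Q\hat Q|=O\bigl(\tau\rho(\hat Q)\bigr). \tag{6}$$
In particular, both limit paths run from pole to pole, so $J_M$ is a closed curve.

**Lemma 10.** *The frames of consecutive level-$k$ edges differ by $O(1/M)$. For $k=0$ they differ by $O(\tau)$.*

*Proof.* The case $k=0$ follows from (3), and $\tau\le1/M$. For $k\ge1$, two consecutive edges with the same parent have frames that differ by $O(1/M)$, by (2).

Otherwise the two edges are the last and first children of consecutive parents. Since $\theta_{M-1}=\theta_0$, both parent frames are multiplied on the right by the same rotation. This preserves the distance between them, so the claim follows by induction with no loss in the constant. ∎

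A *window* is a parameter interval $W=[x,x+w]$ on one arm, with $w>0$. Its *chord* is $\gamma(x+w)-\gamma(x)$, and its *direction* is the corresponding unit vector. We say that a sequence of windows is *in range $k$*, where $k$ may depend on $M$, if
$$M^{k+1}w\to\infty\qquad\text{and}\qquad\begin{cases}M^{k-1}w\to0&\text{when }k\ge1,\\ \tau w\to0&\text{when }k=0.\end{cases}$$
For a complex number $m$, we abbreviate $(1,\operatorname{Re}m,\operatorname{Im}m)$ to $(1,m)$.

**Lemma 11.** *For windows $W$ in range $k$ and any points $x_*\in W$, the chord of $W$ equals*
$$v_k(x_*)\,w\,F_k(x_*)\bigl[(1,\ m\tan\varepsilon)+o(1)\bigr],\qquad\text{where } m=m(M^kW).$$
*In particular, the direction of $W$ is within angle $\varepsilon+o(1)$ of $T_k(x_*)$. If moreover $M^kw\to\infty$, then the direction is $T_k(x_*)+o(1)$.*

*Proof.* By (3) and Lemma 10, on $W$ we have $v_k=(1+o(1))v_k(x_*)$ and $F_k=F_k(x_*)+o(1)$. By (5), replacing $\gamma$ with $\gamma_{k+1}$ changes the chord by $O(v_kM^{-k-1})=o(v_kw)$. By (4), for almost every $x'\in W$,
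$$\gamma_{k+1}'(x')=v_k(x')\,F_k(x')\bigl[(1,\ e^{i\theta(M^kx')}\tan\varepsilon)+o(1)\bigr],$$
with a uniform error term. Integrating over $W$ gives the formula. The last two claims follow from Lemma 9. ∎

Every sequence of windows with $\tau w\to0$ is in some range. Indeed, write $w=M^{-u}$ and let $k$ be an integer nearest to $\max(u,0)$. Lemma 11 then shows that the chord is eventually nonzero, and that
$$\log_M\frac{L(x_*)}{|\text{chord}|}=u-\vartheta\max(u,0)+o(1),\qquad\text{where }\vartheta=\log_M\frac1{\cos\varepsilon}\to0. \tag{7}$$

We will also use two consequences of (6) and the Lipschitz property of $\rho$. Let $Q$ and $R$ be sequences of points on $J_M$.

- If $|QR|=o(\rho(\hat Q))$ and $Q$ is not a pole, then $|\hat Q\hat R|=o(\rho(\hat Q))$. By Lemma 8(b), the parameters of $Q$ and $R$ then lie on the same arm, at a distance $w$ with $\tau w\to0$.
- If $|QR|\ge c\rho(\hat Q)$ for a fixed $c>0$, then $\hat R-\hat Q=R-Q+o(|QR|)$.

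**Lemma 12.** *For all sufficiently large $M$, the curve $J_M$ is a Jordan curve.*

*Proof.* By (6), neither limit path passes through a pole. Suppose that for infinitely many $M$, two different parameter points, on the same arm or on different arms, have the same image. By the first observation above, they bound a window with $\tau w\to0$. But the chords of such windows are eventually nonzero. ∎

### 5.3 Ruling out flat triples

A *flat sequence* consists of three distinct points $P,Q,R\in J_M$ for each of infinitely many $M$, such that
$$|QR|=(1+o(1))K\,|PQ|\qquad\text{and}\qquad\angle PQR\to\pi .$$
We show that there is no flat sequence. We distinguish three cases, according to the size of $PQ$.

The first case occurs near a pole, where the scaffold returns infinitely often to almost the same ray. This is the reason for our choice of $\kappa$.

**Lemma 13.** *Every flat sequence satisfies $|PQ|=o(\rho(\hat Q))$.*

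*Proof.* Put $h=|PQ|$, and suppose that $h\ge c\rho(\hat Q)$ along a subsequence. Then $\hat P,\hat Q,\hat R$ have the same asymptotic ratio and angle as $P,Q,R$, and $|\hat P\hat Q|=(1+o(1))h$.

Since $Kh$ is bounded, we have $h\to0$. So we may assume that $\hat Q$ tends to a pole, and by the symmetry of the scaffold we take it to be the south pole, placed at the origin. Then $|\hat P|$ and $|\hat Q|$ are $O(h)$, and $|\hat R|=(1+o(1))Kh$.

Pass to a subsequence on which $\hat P/h\to P_\infty$, $\ \hat Q/h\to Q_\infty$, and $\hat R/|\hat R|\to e$. Flatness gives $Q_\infty=P_\infty+e$. We also have $P_\infty,Q_\infty\in\partial\Lambda$ and $e\in\Lambda$. Therefore equality holds throughout
$$2y(Q_\infty)=|\zeta(Q_\infty)|\le|\zeta(P_\infty)|+|\zeta(e)|\le2y(P_\infty)+2y(e).$$
It follows that $e\in\partial\Lambda$, and that $P_\infty=ae$ and $Q_\infty=(a+1)e$ for some $a\ge0$. Since $\Sigma\setminus\{0\}$ lies in the interior of $\Lambda$, it also follows that $\hat R\to0$.

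As $t\to-\infty$, the norm of $\beta_\pm(t)$ is asymptotic to a constant times $e^{2t}$, and the argument of its $\zeta$-coordinate is $\omega t$ modulo $\pi$. Consider two sequences of nonzero scaffold points that tend to $0$ with the same limiting direction. The ratio of their norms must then lie in $(1+o(1))\lambda^{\mathbb Z}$.

Applying this to $\hat P$ and $\hat Q$ gives $a/(a+1)=\lambda^{-j}$ for some $j\in\{1,2,\dots,\infty\}$, where $j=\infty$ covers the case $a=0$. Hence
$$|\hat R|/|\hat Q|=(1+o(1))\,K(1-\lambda^{-j}).$$
Applying it to $\hat Q$ and $\hat R$ now gives $\kappa(1-\lambda^{-j})\in\lambda^{\mathbb Z}$, contrary to the choice of $\kappa$. ∎

So in a flat sequence, $P$ and $Q$ eventually bound a window $W$ of length $w$, with $\tau w\to0$. In the next two lemmas, all frames and edge lengths are evaluated at the parameter of $Q$.

The second case is the transition between the scaffold and the first wave. It uses both convexity and torsion.

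**Lemma 14.** *No flat sequence satisfies $w\ge M^{-1/4}$.*

*Proof.* The window $W$ is in range $0$. Put $\xi=|QR|/\rho(\hat Q)$. Pass to a subsequence on which $w$ and $\xi$ converge to limits $w_\infty,\xi_\infty\in[0,\infty]$. We may also assume that $m(W)$ converges to some $m$, and that the scaffold frame at $\hat Q$ converges to some $F=(T,A,B)$.

By Lemma 11 and (3), the direction of $W$ tends to the unit vector $e$ along $F(1,m\tan\varepsilon)$. By flatness, the line $QR$ becomes parallel to $e$. Lemma 11, together with (3) and $K\tau=\mu$, also gives
$$\mu w_\infty\le\xi_\infty\le C_1\mu w_\infty. \tag{8}$$

*Suppose $\xi_\infty=0$.* Then $w_\infty=0$, so $m\ne0$ by Lemma 9, and $e$ is not parallel to $T$. The points $Q$ and $R$ bound a window of length $w'$ with $\tau w'\to0$. Its chord has length at least a constant times $KLM^{-1/4}$, so $w'\to\infty$ by (5). By Lemma 11 its direction tends to $T$, a contradiction.

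In the remaining two cases $\xi_\infty>0$, so the line $\hat Q\hat R$ also becomes parallel to $e$.

*Suppose $\xi_\infty\ge\xi_0$.* By Lemma 8(d), the angle between $e$ and $T$ is at least $\eta_0$. On the other hand, Lemma 9 and (8) bound this angle by
$$|m|\le1/w_\infty\le C_1\mu/\xi_0<\eta_0.$$

*Suppose $0<\xi_\infty<\xi_0$.* Since $e$ is within angle $\varepsilon$ of $T$, it is the limit of the vectors $f$ in Lemma 8(c). Thus
$$|e-T|\le\varepsilon/4\qquad\text{and}\qquad\langle e,A\rangle\le-c_0\xi_\infty^2<0 .$$
The first inequality implies $|m|<1/2$, since otherwise $e$ would make an angle of at least $\varepsilon/2$ with $T$. The second implies $\operatorname{Re}m<0$.

Lemma 9 therefore forces $w_\infty\ge1/8$, and (8) gives
$$\langle e,A\rangle\le-c_0(\mu/8)^2<-\delta .$$
But $\operatorname{Re}m\ge-\delta$ implies $\langle e,A\rangle\ge-\delta\tan\varepsilon>-\delta$. ∎

In the last case, both chords lie within the corrugations. Their lengths differ by one and a half levels, so at most one of them can be comparable to the period of a wave.

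**Lemma 15.** *No flat sequence satisfies $w<M^{-1/4}$.*

*Proof.* Write $w=M^{-u}$, with $u>1/4$. By (7), eventually $|PQ|\le LM^{-1/5}$. Since $KL=O(\rho(\hat Q))$, we get $|QR|=o(\rho(\hat Q))$. So $Q$ and $R$ bound a window $W'$ of length $w'=M^{-u'}$, with $\tau w'\to0$.

Apply (7) to both windows. The function $u\mapsto u-\vartheta\max(u,0)$ has slope between $1-\vartheta$ and $1$, and $\log_MK\to3/2$. Hence
$$u'=u-\tfrac32+o(1).$$

Write $u=k+a$, with an integer $k\ge0$ and $\frac14<a\le\frac54$. Then $W$ is in range $k+1$. Let $e$ and $e'$ be the directions of $W$ and $W'$. Passing to a subsequence, we may assume that one of the following cases holds for all $M$.

*Case 1: $a>3/4$.* The window $W'$ is in range $k$, and $M^kw'\to\infty$. So $e'=T_k+o(1)$, and (4) gives
$$\langle e',A_{k+1}\rangle=-\sin\varepsilon+o(1).$$
Lemmas 9 and 11 give $\langle e,A_{k+1}\rangle\ge-\frac14\tan\varepsilon-o(1)$. Hence $|e-e'|$ is bounded away from zero.

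*Case 2: $a\le3/4$ and $k=0$.* Here $Mw\to\infty$ and $w'\to\infty$. So $e=T_1+o(1)$ and $e'=T_0+o(1)$, and the angle between them tends to $\varepsilon$.

*Case 3: $a\le3/4$ and $k\ge1$.* Here $M^{k+1}w\to\infty$, so $e=T_{k+1}+o(1)$. The window $W'$ is in range $k-1$, so
$$\langle e',T_{k-1}\rangle\ge\cos\varepsilon-o(1).$$
By (4) we have $T_{k-1}=\cos\varepsilon\,T_k-\sin\varepsilon\,A_k$. Therefore, for the appropriate $j$,
$$\langle T_{k+1},T_{k-1}\rangle=\cos^2\varepsilon-\sin^2\varepsilon\cos\theta_j\le1-\tfrac34\sin^2\varepsilon+o(1).$$
Since $\cos\varepsilon>1/3$, we have $1-\frac34\sin^2\varepsilon<\cos\varepsilon$. Again $|e-e'|$ is bounded away from zero.

In every case, both $e$ and $e'$ are within angle $2\varepsilon+o(1)$ of $T_k$. So $|e+e'|$ is also bounded away from zero. The lines $PQ$ and $QR$ therefore do not become parallel, which contradicts flatness. ∎

We can now assemble the main result.

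**Theorem 16.** *There are a Jordan curve $J\subset\mathbb R^3$ and constants $K>1$ and $\eta>0$ such that no three distinct points $P,Q,R\in J$ satisfy*
$$\left|\frac{|QR|}{|PQ|}-K\right|\le\eta\qquad\text{and}\qquad\angle PQR\ge\pi-\eta .$$
*In particular, $J$ omits a nonempty open set of triangle shapes.*

*Proof.* By Lemma 12, $J_M$ is a Jordan curve for all large even $M$. If each of these curves contained such a triple with $\eta=1/M$, the triples would form a flat sequence. By Lemma 13, the points $P$ and $Q$ would eventually bound a window. Some subsequence would then contradict Lemma 14 or Lemma 15. ∎

**Corollary 17.** *For every $n\ge3$ and $d\ge3$, some Jordan curve in $\mathbb R^d$ fails to inscribe some edge vector with $n$ entries.*

*Proof.* Take $J$ and $K$ from Theorem 16. For small $a>0$, consider the edge vector
$$\ell=\Bigl(1,\ \tfrac K{n-2},\ \dots,\ \tfrac K{n-2},\ K+1-a\Bigr).$$
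A polygon with these edge lengths has $|V_1V_2|=1$ and $|V_1V_n|=K+1-a$, and so $K-a\le|V_2V_n|\le K$. As $a\to0$, the angle $\angle V_1V_2V_n$ tends uniformly to $\pi$. For small $a$, Theorem 16 excludes every similar copy of the triple $V_1,V_2,V_n$. ∎

## 6 Further questions

Corollary 7 classifies the triangles that are unavoidable in all dimensions at once, but we do not have a classification in any single dimension $d\ge3$. The triangles omitted by our curve are very flat. Can a Jordan curve in $\mathbb R^3$ omit a right triangle, or an acute one? By Theorem 6, a curve omitting a right triangle must have infinite $p$-variation for every $p<2$.

We have also left open the borderline case $p=s(\ell)$. At this exponent, subdividing a pair that is not taut still increases the sum in the proof of Lemma 5, but not by a fixed factor.

Finally, part of Xu and Zhou's question remains open in the plane. The answer there is positive for $n=3$. It is negative for all sufficiently large $n$, for a simple reason. The Koch snowflake has a standard parametrization in which $|\gamma(x)-\gamma(y)|$ is comparable to $|x-y|^\alpha$, with $\alpha=\log3/\log4$. As in the proof of Theorem 2, a chain of $n-1$ equal chords then spans at most $O(n^\alpha)$ times their length, which rules out $(1,\dots,1,n-2)$. Does every plane Jordan curve inscribe a quadrilateral with any prescribed edge ratios?
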